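\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=2cm,right=2cm,top=3cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal H}
\newcommand{\bt}{\mathbf t}
\newcommand{\ii}{\mathrm i}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tod}{\overset{d}{\rightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{counterexample}{Counterexample}[section]

\title{Central limit theorems for $p$-domain functionals of stationary Gaussian fields: necessary and sufficient conditions}
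\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a continuous, stationary, centered Gaussian field on $\R^{d_1}\times\dots\times\R^{d_p}$ with unit variance and covariance function $C$, and let $\varphi$ have Hermite rank $R$. We study the asymptotic normality of
\[
Y(t_1,\dots,t_p)=\int_{t_1D_1\times\dots\times t_pD_p}\varphi(B_x)\,dx .
\]
For $C=C_1\otimes\dots\otimes C_p$, Leonenko, Maini, Nourdin and Pistolato proved that $Y$ satisfies a central limit theorem exactly when one of its marginal functionals does, provided that $C^R\ge0$ and that every $C_i$ has an integrable power.

Firstly, we replace integrability by ergodicity, and remove it altogether when $\varphi$ is a polynomial or is bounded on one side. This follows from an explicit necessary and sufficient condition for the central limit theorem, valid for every ergodic field with $C^R\geq0$, separable or not. For $R\ge3$, the condition is that the $L^2$ mean of $C$ over the window be negligible with respect to its $L^R$ mean.

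Secondly, we drop the positivity assumption as well, and find all the functions $\varphi$ for which each of the two implications survives. The equivalence holds for all separable covariances with ergodic marginals if and only if $R$ is even or $\varphi$ is an affine function of $H_1$ or of $H_3$.
\end{abstract}

\section{Introduction}

Many statistics of a Gaussian field, such as excursion volumes and power variations, are integrals of a function of the field over an observation window. In space-time models the window need not grow at the same speed in all directions, and one would like to know what each direction contributes to the fluctuations.

In all that follows, $B=(B_x)_{x\in\R^d}$ is a real Gaussian field which is continuous, stationary, centered and of unit variance. Its \textbf{covariance function} $C$ and its \textbf{spectral measure} $G$ are given by
\[
\E[B_xB_0]=C(x)=\int_{\R^d}e^{\ii\langle x,\lambda\rangle}G(d\lambda).
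\]
We call $B$ \textbf{ergodic} if $G$ has no atoms. This classical characterization is the only form of ergodicity that we use. It holds whenever $C$ tends to zero at infinity, however slowly, and in particular whenever $C\in L^M(\R^d)$ for some finite $M$.

Let $N\sim N(0,1)$, and let $\varphi$ be a non-constant function with $\E[\varphi(N)^2]<\infty$. We expand it in Hermite polynomials,
\[
\varphi=a_0+\sum_{q\ge R}a_qH_q,\qquad R\ge1,\quad a_R\neq0,
\]
where $R$ is the \textbf{Hermite rank}, and we put $a_q=0$ for $0<q<R$. Write $d=d_1+\dots+d_p$ with $p\ge1$, and fix compact sets $D_i\subset\R^{d_i}$ of positive volume. For $\bt=(t_1,\dots,t_p)\in(0,\infty)^p$, let $D_\bt=t_1D_1\times\dots\times t_pD_p$. The \textbf{$p$-domain functional} and its normalized version are
\[
Y(\bt)=\int_{D_\bt}\varphi(B_x)\,dx,\qquad
\widetilde Y(\bt)=\frac{Y(\bt)-\E[Y(\bt)]}{\sqrt{\var Y(\bt)}} .
\]
We write $Y(\bt)[q]$ when $\varphi$ is replaced by $H_q$, and $\bt\to\infty$ means $\min_it_i\to\infty$. Whenever a functional is normalized, its variance is assumed to be positive for large $\bt$. This is automatic if $C^R\ge0$.

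For $p=1$, the classical results are the central limit theorem (CLT) of Breuer and Major \cite{BM83}, for $C\in L^R$, and the non-central limit theorems of Dobrushin and Major \cite{DM79} and Taqqu \cite{T79}, for regularly varying $C$. For $p\ge2$, the fractional Brownian sheet was treated in \cite{RST,PR16}, and a general theory was set up by Leonenko, Maini, Nourdin and Pistolato \cite{LMNP}. Our aim is to determine how far their main theorem extends.

\subsection{Separable case}

Assume that $C$ is \textbf{separable}: $C(x_1,\dots,x_p)=\prod_iC_i(x_i)$, where $C_i$ is a covariance function on $\R^{d_i}$ with $C_i(0)=1$. Freezing all the variables of $B$ but $x_i$ gives a field $B^{(i)}$ with covariance function $C_i$. The \textbf{marginal functionals} are $Y_i(t_i)=\int_{t_iD_i}\varphi(B^{(i)}_{x_i})\,dx_i$. Consider the assertions
\begin{enumerate}
\item[(a)] $\widetilde Y_i(t_i)\tod N(0,1)$ as $t_i\to\infty$, for at least one $i$;
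\item[(b)] $\widetilde Y(\bt)\tod N(0,1)$ as $\bt\to\infty$.
\end{enumerate}
By \cite[Theorem 1]{LMNP}, they are equivalent when
\begin{equation}\label{old}
C^R\ge0\qquad\text{and}\qquad C_i\in\bigcup_{M\ge1}L^M(\R^{d_i})\ \text{ for every }i .
\end{equation}
For $\varphi=H_q$, it is also shown in \cite[Section 3.1]{LMNP} that (a) always implies (b), and that (b) implies (a) if $C^q\ge0$ or $q=3$. Our first result removes the integrability condition in \eqref{old}.

\begin{theorem}\label{thm:main}
Let $C$ be separable, with $C^R\ge0$.
\begin{enumerate}
\item[(1)] If $\widetilde Y_i(t_i)\tod N(0,1)$ for an index $i$ such that $B^{(i)}$ is ergodic, then {\rm(b)} holds.
\item[(2)] If {\rm(b)} holds and at least one $B^{(i)}$ is ergodic, then {\rm(a)} holds.
\item[(3)] If $\varphi$ is a polynomial, or is bounded from above or from below, then {\rm(a)} and {\rm(b)} are equivalent without any further assumption.
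\end{enumerate}
In particular, {\rm(a)} and {\rm(b)} are equivalent for every $\varphi$ when the fields $B^{(i)}$ are ergodic.
\end{theorem}

\begin{remark}
Ergodicity cannot be omitted in (1), see Example \ref{ex:erg}. We do not know whether it can be omitted in (2).
\end{remark}

We next remove the positivity condition too. Say that an implication between (a) and (b) is \textbf{universal} for $\varphi$ if it holds for all $p\geq2$, all dimensions and domains, and all separable $C$ such that the fields $B^{(i)}$ are ergodic.

\begin{theorem}\label{thm:class}
Let $\psi=\varphi-a_0-a_1H_1$ be the nonlinear part of $\varphi$.
\begin{enumerate}
\item[(1)] {\rm(a)}$\Rightarrow${\rm(b)} is universal for $\varphi$ if and only if $R$ is even or $\varphi=a_0+a_RH_R$.
\item[(2)] {\rm(b)}$\Rightarrow${\rm(a)} is universal for $\varphi$ if and only if $\psi$ has even Hermite rank or is a (possibly zero) multiple of $H_3$.
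\end{enumerate}
Hence the equivalence is universal if and only if $R$ is even, $\varphi=a_0+a_1H_1$, or $\varphi=a_0+a_3H_3$.

Whenever an implication is not universal, it fails already for $p=2$, $d_1=d_2=1$, $D_1=D_2=[0,1]$, and some $C_1,C_2\in\bigcup_ML^M(\R)$.
\end{theorem}

\begin{remark}
In particular, (b)$\Rightarrow$(a) can fail for $\varphi=H_q$ for every odd $q\ge5$. These are the values of $q$ that \cite{LMNP} does not cover without positivity. For the excursion volume, $\varphi=\mathbf 1_{[u,\infty)}$, only (b)$\Rightarrow$(a) is universal when $u\neq0$, and neither implication is when $u=0$. For $\varphi(x)=\mathbf 1_{\{|x|\ge u\}}$ with $u>0$, Theorem \ref{thm:main}(3) gives the equivalence for every separable $C$.
\end{remark}

\subsection{Non separable case}

Theorem \ref{thm:main} comes from a criterion which does not need separability. Let $\Lambda_\bt=\prod_i[-t_i,t_i]^{d_i}$ and $1/\bt=(1/t_1,\dots,1/t_p)$. Denote by $m_\bt(A)=\vol(\Lambda_\bt)^{-1}\int_{\Lambda_\bt}A$ the mean of a function $A$ over $\Lambda_\bt$, and set
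\begin{equation}\label{delta}
\delta_1(\bt)=m_\bt(C^2)^{1/2},\qquad
\delta_2(\bt)=\frac{\sup_{\lambda}G(\lambda+\Lambda_{1/\bt})}{m_\bt(C^2)^{1/2}},\qquad
\delta_q(\bt)=\frac{m_\bt(C^2)^{1/2}}{m_\bt(|C|^q)^{1/q}}\quad(q\ge3).
\end{equation}

\begin{theorem}\label{thm:crit}
Let $C^R\ge0$ and $\bt_n\to\infty$. Then $\delta_R(\bt_n)\to0$ if and only if $B$ is ergodic and $\widetilde Y(\bt_n)\tod N(0,1)$.
\end{theorem}

Thus, for an ergodic field with $C^R\geq 0$, the validity of the CLT does not depend on the sets $D_i$, and it depends on $\varphi$ only through $R$. For $R=1$ it always holds. To the best of our knowledge, Theorem \ref{thm:crit} is new even for $p=1$.

Among earlier results, Maini and Nourdin \cite{MN} give a spectral sufficient condition for isotropic fields. The paper \cite{LMNP26} treats Gneiting covariances under assumptions on their decay and on the relative growth of the two domains, and obtains Rosenblatt-type limits for $R=2$. Gneiting covariances are positive, so Theorem \ref{thm:crit} decides the CLT for all the ergodic ones, for any rank and any growth rates. It does not identify the non-Gaussian limits.

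Without positivity, we show that the CLT can still be tested one chaos at a time. Let $\kappa_4$ denote the fourth cumulant.

\begin{theorem}\label{thm:chaos}
Let $\bt_n\to\infty$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\varphi$ is a polynomial;
\item[(ii)] $B$ is ergodic, and $C^s\ge0$ for some $s\ge1$ with $a_s\ne0$;
\item[(iii)] $C\in L^M(\R^d)$ for some finite $M$.
\end{enumerate}
Then $\widetilde Y(\bt_n)\tod N(0,1)$ if and only if $\kappa_4\big(a_qY(\bt_n)[q]\big)/(\var Y(\bt_n))^2\to0$ for every $q\ge2$.
\end{theorem}

Among ergodic fields, the only case left out is that of an odd, non-polynomial $\varphi-a_0$ together with a covariance that changes sign and has no integrable power. Theorems \ref{thm:main}--\ref{thm:crit} do not need this case.

\begin{remark}
The proof in \cite{LMNP} rests on a dichotomy provided by \eqref{old}: either the Breuer--Major theorem applies, or the chaoses of order $q>R$ are negligible (see also \cite{MN}). For a merely ergodic field, neither need be true. We show instead that these chaoses, negligible or not, are always asymptotically Gaussian and asymptotically independent of the $R$th one.
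\end{remark}

\subsection{Plan of the paper}

Section \ref{sec:prel} collects the tools. Theorems \ref{thm:main}, \ref{thm:crit} and \ref{thm:chaos} are proved in Section \ref{sec:proof} and illustrated in Section \ref{sec:ex}. Section \ref{sec:beyond} contains the proof of Theorem \ref{thm:class}. Two lemmas of Fourier analysis are proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constants that do not depend on $\bt$. We often omit $\bt$ from the notation.

\subsection{Elements of Malliavin calculus}

Our reference is \cite{NP}. We realize the field as $B_x=X(e_x)$, where $X$ is an isonormal process on a real separable Hilbert space $\HH$ and $\langle e_x,e_y\rangle=C(x-y)$. With $I_q$ the multiple Wiener--It\^o integral, we have $Y(\bt)[q]=I_q(f_q)$, where
\[
f_q=\int_{D_\bt}e_x^{\otimes q}dx,\qquad
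v_q:=\|f_q\|^2=\int_{D_\bt^2}C(x-y)^q\,dx\,dy,\qquad
\var Y(\bt)=\sum_{q\ge R}q!\,a_q^2v_q .
\]

An element $h$ of the tensor product of two Hilbert spaces is a Hilbert--Schmidt operator. Its operator norm is $\|h\|_\op=\sup|\langle h,g\otimes g'\rangle|$, the supremum being over unit vectors $g,g'$. For $h\in\HH^{\otimes q}$ and $1\le r<q$, let $\|h\|_{(r)}$ be the operator norm of $h$ in $\HH^{\otimes r}\otimes\HH^{\otimes(q-r)}$. A contraction of symmetric kernels is a composition of such operators, so
\begin{equation}\label{contr}
\|h\otimes_rg\|\le\|h\|_{(r)}\|g\|,\qquad \|h\|_{(r)}^2\le\|h\otimes_rh\| .
\end{equation}
We put
\[
\tau_{q,r}=\|f_q\|_{(r)}^2/v_q\in[0,1],
\]
with $0/0=0$, and note that $\tau_{q,r}=\tau_{q,q-r}$. By \cite[Lemma 5.2.4]{NP}, $\kappa_4(I_q(h))$ is comparable to $\sum_{r=1}^{q-1}\|h\otimes_rh\|^2$, with constants depending only on $q$. In view of \eqref{contr}, the cumulant condition of Theorem \ref{thm:chaos} is therefore equivalent to
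\begin{equation}\label{star}
\frac{a_q^2\,v_q}{\var Y}\;\tau_{q,r}\longrightarrow0\qquad\text{for all }q>r\ge1 .
\end{equation}
The first factor in \eqref{star} is at most $1$.

When $C$ is separable, an additional index $i$ will refer to the field $B^{(i)}$ on $t_iD_i$. We may then take $\HH=\bigotimes_i\HH_i$ and $e_x=\bigotimes_ie^{(i)}_{x_i}$, so that the operator defined by $f_q$ is the tensor product of those defined by the $f_{i,q}$. Moreover, $G$ is the product of the marginal spectral measures. Hence
\begin{equation}\label{mult}
v_q=\prod_iv_{i,q},\qquad\tau_{q,r}=\prod_i\tau_{i,q,r},\qquad\delta_q=\prod_i\delta_{i,q}.
\end{equation}
The first two identities are the factorization of \cite[Section 3.1]{LMNP}, written with operator norms.

We also need a lower bound for moments.

\begin{theorem}[Lata\l a \cite{La}, Adamczak--Wolff \cite{AW}]\label{thm:AW}
For every $s$ there is a constant $c_s$ such that, if $U=\sum_{q=1}^sI_q(h_q)$ with symmetric kernels $h_q$, then
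\[
k\,\|h_q\|_{(r)}\le c_s\|U\|_{L^k(\Omega)}\qquad\text{for all }k\ge2\text{ and }1\le r<q\le s .
\]
\end{theorem}

In finite dimension, this is the lower bound of \cite[Theorem 1.3]{AW}, in which we keep a single partition into two blocks; the expected $q$th derivative of $U$ is $q!\,h_q$. The general case follows by conditioning on finitely many coordinates and using Jensen's inequality.

\subsection{Means of non-negative definite functions}

By dominated convergence, we have Wiener's formula
\begin{equation}\label{wiener}
m_\bt(C^2)=\iint m_\bt\big(e^{\ii\langle\cdot,\lambda-\lambda'\rangle}\big)G(d\lambda)G(d\lambda')\longrightarrow\sum_\lambda G(\{\lambda\})^2\qquad\text{as }\bt\to\infty .
\end{equation}
Let $V=\vol(D_\bt)$, and let $K_A$ be the operator on $L^2(D_\bt)$ with kernel $A(x-y)$. The next lemma is proved in the Appendix. Its first item is the doubling property of \cite{GT}, which was applied to variances in \cite{MN}.

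\begin{lemma}\label{lem:mean}
Let $A,A'$ be real, continuous, non-negative definite functions on $\R^d$, and let $\mu$ be the spectral measure of $A$. Let $u_x,u'_x$ be vectors of Hilbert spaces such that $\langle u_x,u_y\rangle=A(x-y)$ and $\langle u'_x,u'_y\rangle=A'(x-y)$. Put $f=\int_{D_\bt}u_x\otimes u'_x\,dx$.
\begin{enumerate}
\item[(1)] If $A\ge0$, then $m_{b\bt}(A)\asymp m_\bt(A)$ for each fixed $b>0$, and $\int_{D_\bt^2}A(x-y)\,dx\,dy\asymp V^2m_\bt(A)$.
\item[(2)] We have $\|f\|_\op^2\le\|K_A\|\|K_{A'}\|$, with equality if $u=u'$. Moreover,
\[
\|K_A\|\le\int_{D_\bt-D_\bt}|A|\qquad\text{and}\qquad\|K_A\|\asymp V\sup_\lambda\mu(\lambda+\Lambda_{1/\bt}).
\]
\item[(3)] If $A\ge0$ and $A'\ge0$, then $\|f\|_\op^2\asymp V^2m_\bt(A)\,m_\bt(A')$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:crit} and \ref{thm:chaos}}\label{sec:proof}

We first estimate each chaos separately, then assemble the chaoses, and finally specialize to the case $C^R\geq0$.

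\subsection{Estimates in a fixed chaos}

The upper bounds below are operator norm versions of the contraction estimates used in the Malliavin--Stein proof of the Breuer--Major theorem \cite[Chapter 7]{NP}. What we add is that they can be reversed, and that they gain a small factor in every higher chaos.

\begin{proposition}\label{prop:fixed}
Let $s\ge1$ be such that $C^s\ge0$.
\begin{enumerate}
\item[(1)] If $s\ge2$, then $\delta_s^{2s}\lesssim\max_r\tau_{s,r}\lesssim\delta_s$. In particular, $\delta_s$ is bounded.
\item[(2)] If $q>s$ and $1\le r<q$, then $v_q\le v_s$ and $v_q\tau_{q,r}\lesssim v_s\,m_\bt(C^2)^{1/(2s)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $b$ such that $D_\bt-D_\bt\subset\Lambda_{b\bt}$ for all $\bt$, and set $m_k=m_\bt(|C|^k)$ and $M_k=m_{b\bt}(|C|^k)$. By H\"older's inequality, both are log-convex in $k$. The functions $C^2$ and $C^s$ are non-negative and non-negative definite, so Lemma \ref{lem:mean} gives
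\begin{equation}\label{basic}
M_2\asymp m_2,\qquad M_s\asymp m_s,\qquad v_s\asymp V^2m_s,\qquad \|f_q\|_{(r)}^2\lesssim V^2M_rM_{q-r}.
\end{equation}

\medskip
\textit{Step 1: proof of (2).} The inequality $v_q\le v_s$ follows from $|C|^q\le C^s$. Next, $M_k\le M_s^{\min(k,s)/s}$ for every $k\geq1$, and $\min(r,s)+\min(q-r,s)\ge s+1$. Since $M_s\le1$, we get from \eqref{basic}
\[
\|f_q\|_{(r)}^2\lesssim V^2M_s^{1+1/s}\lesssim v_s\,m_s^{1/s}.
\]
It remains to note that $m_s\le m_1\le m_2^{1/2}$.

\medskip
\textit{Step 2: proof of (1) for $s=2$.} By Lemma \ref{lem:mean}(2), $\|f_2\|_{(1)}=\|K_C\|\asymp V\sup_\lambda G(\lambda+\Lambda_{1/\bt})$. Hence $\delta_2^2\asymp\tau_{2,1}\le1$, which implies the claim.

\medskip
\textit{Step 3: proof of (1) for $s\ge3$.} Here $\delta_s\le1$. The map $r\mapsto M_rM_{s-r}$ is log-convex and symmetric on $[1,s-1]$, so
\[
M_rM_{s-r}\le M_1M_{s-1}\le M_2^{1/2}M_s^{(s-1)/s}\asymp\delta_s\,m_s .
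\]
By \eqref{basic}, this proves the upper bound. For the lower bound, note that $C^2\ge0$ and $C^{s-2}\ge0$. Lemma \ref{lem:mean}(3) thus gives $\tau_{s,2}\asymp m_2m_{s-2}/m_s$. If $s\ge4$, then $m_{s-2}\ge m_2^{(s-2)/2}$, and $\tau_{s,2}\gtrsim\delta_s^s$. If $s=3$, then $m_1\ge m_2^2/m_3$, and $\tau_{3,2}\gtrsim\delta_3^6$.
\end{proof}

\subsection{Sums of chaoses and proof of Theorem \ref{thm:chaos}}

The next proposition combines known tools. Its ``if'' part is the chaotic CLT of Hu and Nualart \cite{HN}, which builds on the Fourth Moment Theorem \cite{NuP}. Step 1 of its proof is a case of the asymptotic independence studied in \cite{NR,NNP}.

\begin{proposition}\label{prop:sum}
Let $F_n=\sum_{q\ge1}I_q(h_{n,q})$, with symmetric kernels and $\E[F_n^2]=1$. Assume that
\begin{equation}\label{tight}
\lim_{Q\to\infty}\sup_n\sum_{q>Q}q!\|h_{n,q}\|^2=0,
\end{equation}
and that there is $s\ge1$ such that $\|h_{n,q}\|_{(r)}\to0$ for all $q>s$ and $1\le r<q$. Then $F_n\tod N(0,1)$ if and only if $\|h_{n,q}\|_{(r)}\to0$ for all $q>r\ge1$.
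\end{proposition}

\begin{proof}
Let $U_n=\sum_{q\le s}I_q(h_{n,q})$ and $\sigma_n^2=1-\E[U_n^2]$.

\medskip
\textit{Step 1: for every real $\xi$,}
\begin{equation}\label{indep}
\E[e^{\ii\xi F_n}]-e^{-\sigma_n^2\xi^2/2}\,\E[e^{\ii\xi U_n}]\longrightarrow0 .
\end{equation}
Fix $Q>s$ and let $W_n=\sum_{s<q\le Q}I_q(h_{n,q})$. By \eqref{tight}, it suffices to prove \eqref{indep} with $U_n+W_n$ in place of $F_n$ and $\E[W_n^2]$ in place of $\sigma_n^2$. Put $\phi_n(\eta)=\E[e^{\ii\xi U_n+\ii\eta W_n}]$. With $\nabla$ the Malliavin derivative, integration by parts gives
\[
\phi_n'(\eta)=-\E\Big[e^{\ii\xi U_n+\ii\eta W_n}\sum_{s<q\le Q}\frac1q\big\langle\nabla I_q(h_{n,q}),\,\xi\nabla U_n+\eta\nabla W_n\big\rangle\Big].
\]
By the product formula, $\frac1q\langle\nabla I_q(h_{n,q}),\nabla I_k(h_{n,k})\rangle$ is a fixed linear combination of the variables
\[
I_{q+k-2r}(h_{n,q}\widetilde\otimes_rh_{n,k}),\qquad1\le r\le\min(q,k).
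\]
The term with $r=q=k$ contributes $q!\|h_{n,q}\|^2$. In every other term we have $r<\max(q,k)$ and $\max(q,k)>s$, so the term tends to $0$ in $L^2(\Omega)$ by \eqref{contr}. Consequently
\[
\phi_n'(\eta)=-\eta\,\E[W_n^2]\,\phi_n(\eta)+o(1),
\]
locally uniformly in $\eta$. Solving this equation gives $\phi_n(\xi)=e^{-\E[W_n^2]\xi^2/2}\phi_n(0)+o(1)$, as required.

\medskip
\textit{Step 2: sufficiency.} If all the norms tend to $0$, we may take $s=1$. Then $U_n$ is Gaussian with variance $1-\sigma_n^2$, and \eqref{indep} gives $F_n\tod N(0,1)$.

\medskip
\textit{Step 3: necessity.} Let $F_n\tod N(0,1)$. Arguing along subsequences, we may assume that $\sigma_n\to\sigma$. Then $U_n\tod N(0,1-\sigma^2)$ by \eqref{indep}. By hypercontractivity, $(U_n)$ is bounded in every $L^k(\Omega)$, so $\lim_n\|U_n\|_{L^k}\le\|N\|_{L^k}\le\sqrt k$ for every $k\ge2$. Theorem \ref{thm:AW} now yields
\[
\limsup_n\|h_{n,q}\|_{(r)}\le c_s/\sqrt k,\qquad1\le r<q\le s .
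\]
We conclude by letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
We apply Proposition \ref{prop:sum} to $h_{n,q}=a_qf_q/\sqrt{\var Y}$, evaluated at $\bt_n$. Its conclusion is that the CLT is equivalent to \eqref{star}, so we only need to check its assumptions. In case (i) they hold with $s$ the degree of $\varphi$. In the other two cases $B$ is ergodic, and it suffices to find $s$ such that
\begin{equation}\label{dom}
C^s\ge0\qquad\text{and}\qquad v_s\lesssim\var Y\quad\text{for large }\bt .
\end{equation}
Indeed, the first inequality of Proposition \ref{prop:fixed}(2) then gives \eqref{tight}, because $\sum_qq!\,a_q^2<\infty$. The second one, together with \eqref{wiener}, gives $\|h_{n,q}\|_{(r)}\to0$ for $q>s$.

In case (ii), \eqref{dom} is clear. In case (iii), we may assume that $M$ is an even integer and that $\varphi$ is not a polynomial. Since $v_M\le V\int C^M$, it suffices to show that $\var Y\gtrsim V$. Being uniformly continuous and in $L^M$, the function $C$ vanishes at infinity. It does not take the value $-1$, since $C(x)=-1$ would imply $C(2kx)=1$ for all integers $k$. Hence $C\ge-c$ for some $c\in(0,1)$. Choosing $c'\in(c,1)$, we have for all large $q$
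\[
\int_{\R^d}C^q\ge(c')^q\vol(\{C>c'\})-c^{q-M}\int_{\R^d}C^M>0 .
\]
Pick such a $q\geq M$ with $a_q\ne0$. By dominated convergence,
\[
\frac{v_q}V=\int_{\R^d}C(z)^q\,\frac{\vol(D_\bt\cap(D_\bt+z))}V\,dz\longrightarrow\int_{\R^d}C^q>0 .
\]
Thus \eqref{dom} holds with $s=M$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:crit} and \ref{thm:main}}

If $C^R\ge0$, then $v_q\le v_R$ for $q\geq R$, so that
\begin{equation}\label{varR}
\var Y\asymp v_R\asymp V^2m_\bt(C^R).
\end{equation}
We also note that
\begin{equation}\label{nonerg}
\liminf_{\bt\to\infty}\delta_q(\bt)>0\quad\text{for every }q\ge1\text{ when $B$ is not ergodic.}
\end{equation}
Indeed, $\delta_2$ is at least the mass of any atom of $G$. For $q\ne2$ we have $\delta_q\ge m_\bt(C^2)^{1/2}$, and \eqref{wiener} applies.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
If $B$ is not ergodic, both assertions are false, by \eqref{nonerg}. If $B$ is ergodic, Theorem \ref{thm:chaos}(ii) shows that the CLT is equivalent to \eqref{star}. For $q>R$, \eqref{star} holds by Proposition \ref{prop:fixed}(2), \eqref{wiener} and \eqref{varR}. If $R=1$, the CLT follows, and $\delta_1\to0$ by \eqref{wiener}. If $R\ge2$, then by \eqref{varR} condition \eqref{star} reduces to $\max_r\tau_{R,r}\to0$. By Proposition \ref{prop:fixed}(1), this means that $\delta_R\to0$.
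\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $C_i$ is a restriction of $C$, so $C_i^R\ge0$. By \eqref{mult}, $\delta_R(\bt)$ is the product of the bounded functions $\delta_{i,R}(t_i)$. If one of them tends to $0$, so does $\delta_R$. If none does, choose for each $i$ a sequence $t_{i,n}\to\infty$ along which $\delta_{i,R}$ stays away from $0$; then $\delta_R$ stays away from $0$ along $\bt_n=(t_{1,n},\dots,t_{p,n})$. Finally, $B$ is ergodic if and only if some $B^{(i)}$ is. Items (1) and (2) now follow from Theorem \ref{thm:crit}, applied to $B$ and to the $B^{(i)}$.

Item (3) is trivial if $\varphi$ is affine. Otherwise, it suffices to show that the CLT implies ergodicity for the functions in question, and to apply this fact to $B$ and to the $B^{(i)}$. Suppose then that $B$ is not ergodic. By \eqref{wiener}, Jensen's inequality and $|C|\ge C^2$, we have $m_\bt(|C|^k)\gtrsim1$ for each $k\geq1$ and large $\bt$. So $\var Y\asymp V^2$ by \eqref{varR}.

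If $\varphi$ is bounded on one side, it follows that $\widetilde Y(\bt)$ is bounded on the same side, uniformly in large $\bt$, and the CLT fails. If $\varphi$ is a polynomial, let $s=R$ when $R\ge2$, and let $s$ be the degree of $\varphi$ when $R=1$. Then $s\ge2$, $a_s\ne0$, $C^s\ge0$ and $v_s\asymp V^2$. Moreover, $\max_r\tau_{s,r}\gtrsim1$ by \eqref{nonerg} and Proposition \ref{prop:fixed}(1). Hence \eqref{star} fails, and so does the CLT, by Theorem \ref{thm:chaos}(i).
\end{proof}

\begin{remark}\label{rem:pos}
If $C\ge0$ and $R\ge2$, the condition $\delta_R\to0$ is equivalent to
\[
\varepsilon(\bt):=m_\bt(C)/m_\bt(C^R)^{1/R}\longrightarrow0 .
\]
For $R=2$, Lemma \ref{lem:mean}(3) gives $\varepsilon^2\asymp\tau_{2,1}\asymp\delta_2^2$. For $R\ge3$, H\"older's inequality gives $\varepsilon^2\le\delta_R^2\le\varepsilon^{(R-2)/(R-1)}$.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[Logarithmic decay]
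By P\'olya's criterion, $C_1(z)=1/\log(e+|z|)$ is a covariance function on $\R$. It has no integrable power, so \eqref{old} fails. Let $R\ge2$, and let $C_2$ be the covariance function of any ergodic field with $C_2^R\ge0$. Since $m_t(C_1^k)\asymp(\log t)^{-k}$ for large $t$, Remark \ref{rem:pos} shows that $\widetilde Y_1$ is not asymptotically normal. By Theorem \ref{thm:main}, the CLT holds for $C_1\otimes C_2$ if and only if it holds for $\widetilde Y_2$.
\end{example}

\begin{example}[Ergodicity is needed]\label{ex:erg}
Let $\Phi$ be the distribution function of $N$, and $\varphi(x)=\Phi^{-1}(2\Phi(|x|)-1)$ for $x\neq0$. Then $\varphi(N)\sim N(0,1)$. As $\varphi$ is even and increasing in $|x|$, its rank is $2$. On $\R\times\R$, take $C_1\equiv1$ and $C_2(z)=(1+z^2)^{-1/8}$. Then $\widetilde Y_1(t_1)$ is exactly standard Gaussian, so (a) holds. But $\widetilde Y(\bt)$ has the law of $\widetilde Y_2(t_2)$, and $m_t(C_2)\asymp m_t(C_2^2)^{1/2}$. By Remark \ref{rem:pos}, (b) fails.
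\end{example}

\begin{example}[An isotropic field on elongated windows]
Let $C(x)=(1+\|x\|^2)^{-\beta/2}$ on $\R\times\R$, with $R\ge2$ and $1/R<\beta<2/R$. It is observed in \cite[Section 5]{LMNP} that the CLT fails for such fields when $t_1=t_2$. For $1\le t_1\le t_2$, we have $m_\bt(C)\asymp t_2^{-\beta}$ and $m_\bt(C^R)\asymp t_1^{1-R\beta}t_2^{-1}$, so $\varepsilon(\bt)\asymp(t_1/t_2)^{\beta-1/R}$. Hence the CLT holds along $\bt_n\to\infty$ if and only if $\max(t_1/t_2,t_2/t_1)\to\infty$. Compare with the scaling transition of \cite{PS}.
\end{example}

\begin{example}[Berry's random waves]
Let $p=1$ and $d\ge2$, let $D_1$ be the unit ball, and let $G$ be uniform on the unit sphere. Then $|C(x)|\lesssim(1+\|x\|)^{-(d-1)/2}$, so Theorem \ref{thm:chaos}(iii) applies. We claim that the CLT holds for every non-affine $\varphi$. Most cases are in \cite{MN}. Those where the third chaos matters and $d\in\{2,3\}$, which include $\varphi=\mathbf 1_{[0,\infty)}$, are listed as open in \cite[Section 1.2]{MRZ}.

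By \cite[Theorem 1.3]{GMT}, for large $t$ we have $v_2\asymp t^{d+1}$, $v_4\asymp t^2\log t$ if $d=2$, and $v_q\asymp t^d$ in all other cases with $q\ge3$. By Lemma \ref{lem:mean}(2),
\[
\|K_C\|\lesssim t,\qquad\|K_{C^2}\|\lesssim t,\qquad\|K_{C^k}\|\lesssim t^{1/2}\quad(k\ge3).
\]
Hence $\tau_{q,r}\to0$, except possibly when $d=2$ and $q=3$. In that case, the spectral measure $G*G$ of $C^2$ has density $\pi^{-2}\|\lambda\|^{-1}(4-\|\lambda\|^2)^{-1/2}$ on $\{\|\lambda\|<2\}$. Split it into its restriction $\mu$ to $\{\|\lambda\|\le1/2\}$ and the remainder $\mu'$, and realize $e_x^{\otimes2}$ accordingly as $u_x\oplus u'_x$. The measure $G*\mu$ is carried by $\{\|\lambda\|\ge1/2\}$, where the Fourier transform of the indicator of $tD_1$ is $O(t^{1/2})$. Thus $\|\int_{tD_1}e_x\otimes u_x\,dx\|^2\lesssim t$. The measure $\mu'$ gives mass $O(t^{-3/2})$ to any square of side $2/t$, so Lemma \ref{lem:mean}(2) yields $\|\int_{tD_1}e_x\otimes u'_x\,dx\|_\op^2\lesssim t^{3/2}$. Therefore $\tau_{3,1}=\tau_{3,2}\lesssim t^{-1/2}$, and \eqref{star} holds.
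\end{example}

\section{Going beyond the positivity assumption}\label{sec:beyond}

This section is devoted to Theorem \ref{thm:class}. We first prove the implications that hold. We then introduce a family of covariance functions which provides all the counterexamples.

\subsection{The universal implications}

\begin{proof}[Proof of the ``if'' parts of Theorem \ref{thm:class}]
(1) If $R$ is even, apply Theorem \ref{thm:main}. The case $\varphi=a_0+a_RH_R$ is in \cite{LMNP}; it also follows from Theorem \ref{thm:chaos}(i), since $\tau_{R,r}\le\tau_{i,R,r}$.

(2) If $\psi=0$, all the functionals are Gaussian. Otherwise, let $s$ be the rank of $\psi$, so that either $s$ is even or $\psi=a_3H_3$. In both cases, for $B$ as for each $B^{(i)}$, Theorem \ref{thm:chaos} applies, $\var Y\asymp a_1^2v_1+v_s$, and \eqref{star} holds for all $q\ne s$. For even $s$, the last two facts come from Proposition \ref{prop:fixed}(2).

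Suppose that (a) fails. Then for each $i$ there is a sequence $t_{i,n}\to\infty$ along which
\[
a_1^2v_{i,1}\lesssim v_{i,s}\qquad\text{and}\qquad\max_r\tau_{i,s,r}\gtrsim1 .
\]
Along $\bt_n=(t_{1,n},\dots,t_{p,n})$, \eqref{mult} gives $\var Y\asymp v_s$. It also gives $\max_r\tau_{s,r}\gtrsim1$. For $s=3$, this is because $\tau_{i,3,1}=\tau_{i,3,2}$. For even $s$, Proposition \ref{prop:fixed}(1) gives $\delta_{i,s}\gtrsim1$ for each $i$, hence $\delta_s\gtrsim1$, and we apply the proposition again. Thus \eqref{star} fails, and so does (b).
\end{proof}

\subsection{Modulated covariance functions}

Here $d=1$, the domain is $[0,t]$, and $t\ge1$. We shall multiply slowly decaying covariances by cosines. The influence of such oscillations on limit theorems goes back to Rosenblatt \cite{Ro}. We use them to select the chaoses that contribute, and we use Fourier transforms of Cantor measures to select the contractions that vanish.

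Fix an integer $Q\ge2$. An \textbf{envelope} is a non-negative, continuous, non-negative definite function $A$ on $\R$, with $A(0)=1$, whose spectral measure is carried by $[-\frac1{2Q},\frac1{2Q}]$. Consider a real covariance function of the form
\[
C(z)=\sum_{\alpha\in\mathcal A}w_\alpha A_\alpha(z)e^{\ii\omega_\alpha z},
\]
where $\mathcal A$ is a finite set of \textbf{letters}, $w_\alpha>0$, the frequencies $\omega_\alpha$ are integers, and the $A_\alpha$ are envelopes. A cosine accounts for two letters. A word $(\alpha_1,\dots,\alpha_q)\in\mathcal A^q$ is \textbf{resonant} if $\omega_{\alpha_1}+\dots+\omega_{\alpha_q}=0$.

\begin{lemma}\label{lem:words}
Let $1\le q\le Q$. If there is no resonant word of length $q$, then $v_q\lesssim1$. Otherwise, with maxima taken over these words and $1\le r<q$,
\[
v_q\asymp t^2\max m_t(A_{\alpha_1}\cdots A_{\alpha_q}),\qquad
v_q\tau_{q,r}\asymp t^2\max\big[m_t(A_{\alpha_1}\cdots A_{\alpha_r})\,m_t(A_{\alpha_{r+1}}\cdots A_{\alpha_q})\big].
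\]
\end{lemma}

\begin{proof}
The norms $\|f_q\|$ and $\|f_q\|_{(r)}$ are unchanged by complexification and by isometric embeddings of the span of the $e_z$. So we may take $e_z=\bigoplus_\alpha\sqrt{w_\alpha}\,e^{\ii\omega_\alpha z}u^\alpha_z$, where $\langle u_z^\alpha,u_y^\alpha\rangle=A_\alpha(z-y)$. Then $f_q$ is an orthogonal sum, over all words, of fixed positive multiples of the blocks
\[
\int_0^te^{\ii\omega z}\,u_z^{\alpha_1}\otimes\dots\otimes u_z^{\alpha_q}\,dz,\qquad\omega=\omega_{\alpha_1}+\dots+\omega_{\alpha_q}.
\]
Each summand is the image of $f_q$ under a tensor product of orthogonal projections. Hence each of the two norms of $f_q$ is comparable to the largest corresponding norm of a block.

If $\omega=0$, the norms of the block are given by items (1) and (3) of Lemma \ref{lem:mean}. If $\omega\ne0$, let $\mu$ be the spectral measure of $A_{\alpha_1}\cdots A_{\alpha_q}$, which is carried by $[-\frac12,\frac12]$. The squared Hilbert norm of the block is then
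\[
\int\Big|\int_0^te^{\ii(\omega+\lambda)z}dz\Big|^2\mu(d\lambda)\le16 .
\]
Any product of envelopes has mean $\gtrsim1/t$, so these bounded terms are absorbed as soon as one resonant word exists.
\end{proof}

For large orders we shall use the bound
\begin{equation}\label{tail}
v_q\le2t^2m_t(|C|^k)\qquad\text{for all }q\ge k .
\end{equation}

Our envelopes are built from the following functions, where $0<\gamma<1$ and $L\ge8Q+1$:
\[
\chi(z)=\Big(\frac{\sin(z/8Q)}{z/8Q}\Big)^2,\qquad
\ell_\gamma(z)=\gamma\int_0^1\chi(uz)\,u^{\gamma-1}du,
\]
\[
\rho_1(z)=\prod_{l\ge1\text{ odd}}\cos^2(L^{-l}z),\qquad
\rho_2(z)=\prod_{l\ge2\text{ even}}\cos^2(L^{-l}z).
\]
Each is a non-negative characteristic function of a law carried by $[-\frac1{4Q},\frac1{4Q}]$. So these functions, and the products of two of them, are envelopes. Put $\theta_j=\log\big(4^j/\binom{2j}j\big)/(2\log L)$, an increasing sequence with $\theta_0=0$. The next lemma is proved in the Appendix.

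\begin{lemma}\label{lem:env}
We have $\ell_\gamma(z)\asymp(1+|z|)^{-\gamma}$ on $\R$, and $\theta_{j+k}<\theta_j+\theta_k$ for $j,k\ge1$. If $n\ge0$, $0\le j,k\le Q$ and $n\gamma+\theta_j+\theta_k<1$, then
\[
m_t(\ell_\gamma^n\rho_1^j\rho_2^k)\asymp t^{-n\gamma-\theta_j-\theta_k}.
\]
\end{lemma}

Finally, for $q\ge1$ let $P_q(z)=\frac12\big(\cos z+\cos((q-1)z)\big)$, whose frequencies are $\pm1$ and $\pm(q-1)$. Then
\begin{equation}\label{P}
\text{the letters of $P_q$ form a resonant word of length $q$, but none of odd length less than $q$.}
\end{equation}
For the first claim, take $q-1$ times the frequency $1$ and once the frequency $-(q-1)$. For the second, let $j$ and $k$ be the signed numbers of occurrences of $\pm1$ and $\pm(q-1)$ in a resonant word. Then $j=-k(q-1)$. The length of the word has the parity of $j+k$, so $k\ne0$ if this length is odd. It is then at least $|j|+|k|\ge q$.

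\subsection{The counterexamples}

The three counterexamples below cover all the functions excluded in Theorem \ref{thm:class}, and so complete its proof. In each of them $p=2$ and $D_1=D_2=[0,1]$. The covariances $C_1,C_2$ have compactly supported spectral measures, so the fields have smooth versions. They are bounded by a negative power of $1+|z|$, so Theorem \ref{thm:chaos}(iii) applies to $C_1$, $C_2$ and $C_1\otimes C_2$. It thus suffices to test \eqref{star}.

In the first two counterexamples we take $\gamma=1/(2Q)$, we write $\ell=\ell_\gamma$, and we choose $L$ so large that $\theta_Q<\gamma$. Lemma \ref{lem:env} then applies for all $n,j,k\le Q$.

\begin{counterexample}[(a) does not imply (b)]
Assume that $R$ is odd and that $a_q\ne0$ for some $q>R$. Let $Q$ be the smallest such $q$, and set
\[
C_1(z)=\tfrac12\,\ell(z)\big(\rho_1(z)P_R(Q^2z)+P_Q(z)\big),\qquad C_2(z)=\ell(z)P_Q(z).
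\]
All the envelopes are at most $\ell$, and the letters of $P_Q$ form a resonant word of length $Q$. By Lemmas \ref{lem:words} and \ref{lem:env} and by \eqref{tail}, for $i=1,2$,
\begin{equation}\label{c1}
v_{i,Q}\asymp t^{3/2},\qquad\tau_{i,Q,1}\asymp1,\qquad\sup_{q\ge Q}v_{i,q}\lesssim t^{3/2}.
\end{equation}

Consider a resonant word of length $R$ for $C_1$. Split it into the letters coming from $P_R(Q^2\cdot)$ and those coming from $P_Q$. The total frequency of the first part is a multiple of $Q^2$, and that of the second part is less than $Q^2$ in absolute value. So both parts are resonant. One of them has odd length, and by \eqref{P} it must be the first part, which then fills the whole word. Such words exist, again by \eqref{P}. Therefore
\[
v_{1,R}\asymp t^{2-R\gamma-\theta_R},\qquad\tau_{1,R,r}\asymp t^{\theta_R-\theta_r-\theta_{R-r}}\longrightarrow0\quad(1\le r<R).
\]
Since $R\gamma+\theta_R<Q\gamma=1/2$, \eqref{c1} gives $v_{1,q}=o(v_{1,R})$ for $q\ge Q$. Hence \eqref{star} holds for $Y_1$, and (a) is true.

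On the other hand, $v_{2,R}\lesssim1$ by \eqref{P}. Along $t_1=t_2=t$, \eqref{mult} and \eqref{c1} give $v_R\lesssim t^2$, $\var Y\asymp v_Q\asymp t^3$ and $\tau_{Q,1}\asymp1$. So (b) is false.
\end{counterexample}

\begin{counterexample}[(b) does not imply (a): one nonlinear chaos]
Assume that $\psi=a_qH_q\neq0$ with $q\ge5$ odd. Let $Q=q$ and
\[
C_i(z)=\tfrac12\,\ell(z)\big(\rho_1(z)\cos((q-i)z)+\rho_2(z)\cos(iz)\big),\qquad i=1,2 .
\]
In a resonant word of length $q$ for $C_i$, let $j$ and $k$ be the signed numbers of occurrences of $\pm(q-i)$ and $\pm i$. Then $j(q-i)+ki=0$, the sum $j+k$ is odd, and $|j|+|k|\le q$. As $i$ and $q-i$ are coprime, this forces $(j,k)=\pm(i,-(q-i))$. So the word has exactly $i$ envelopes $\ell\rho_1$ and $q-i$ envelopes $\ell\rho_2$, and every ordering of these envelopes occurs. Consequently $v_{i,q}\asymp t^{3/2-\theta_i-\theta_{q-i}}\to\infty$, and
\[
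\tau_{i,q,r}\asymp\max\Big\{t^{(\theta_i-\theta_j-\theta_{i-j})+(\theta_{q-i}-\theta_k-\theta_{q-i-k})}:\ 0\le j\le i,\ 0\le k\le q-i,\ j+k=r\Big\}.
\]
By Lemma \ref{lem:env}, the exponent is zero if $j\in\{0,i\}$ and $k\in\{0,q-i\}$, and negative otherwise. Thus $\tau_{i,q,r}\asymp1$ for $r\in\{i,q-i\}$, and $\tau_{i,q,r}\to0$ for all other $r$.

No frequency vanishes, so $v_{i,1}\lesssim1$ and $\var Y_i\asymp v_{i,q}$. Hence (a) is false. But $\{1,q-1\}$ and $\{2,q-2\}$ are disjoint. By \eqref{mult}, $\tau_{q,r}\to0$ as $\bt\to\infty$ for every $r$, and (b) is true.
\end{counterexample}

\begin{counterexample}[(b) does not imply (a): several nonlinear chaoses]
Assume that $\psi$ has odd rank $q_1\ge3$, and that $a_q\ne0$ for some $q>q_1$. Let $q_2$ be the smallest such $q$, let $Q=q_2$, and set
\[
C_i=\tfrac12\big(\chi+\ell_{\gamma_i}P_{q_i}\big),\qquad\gamma_i=\frac2{2q_i+1},\qquad i=1,2 .
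\]
Then $q_i\gamma_i<1<(q_i+1)\gamma_i$. Since $\chi\lesssim\ell_{\gamma_i}$, a product of $k\ge1$ envelopes of $C_i$ has mean $\lesssim t^{-\min(k\gamma_i,1)}$. The mean is $\asymp t^{-1}$ if one of the factors is $\chi$. The words made of the letter $\chi$ alone are resonant, so $v_{i,q}\gtrsim t$ for $q\le Q$. Lemma \ref{lem:words}, \eqref{tail} and \eqref{P} give the following.
\begin{itemize}
\item For $q=q_i$, we have $v_{i,q}\asymp t^{2-q_i\gamma_i}$, which is of larger order than $t$, and $\tau_{i,q,1}\asymp1$.
\item For odd $q<q_i$, every resonant word contains $\chi$. So $v_{i,q}\asymp t$ and $\tau_{i,q,r}\lesssim t^{-\gamma_i}$.
\item For $q>q_i$, we have $v_{i,q}\lesssim t$, uniformly in $q$. If moreover $q\le Q$, then $\tau_{i,q,r}\to0$, because $\min(r\gamma_i,1)+\min((q-r)\gamma_i,1)>1$.
\end{itemize}
The only indices $1\le q<q_2$ for which $a_q$ may be non-zero are $1$ and $q_1$, and both are odd. Hence $\var Y_i\asymp v_{i,q_i}$ for $i=1,2$, and (a) is false.

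For the product field, $\tau_{q_1,r}\le\tau_{2,q_1,r}\to0$ and $\tau_{q_2,r}\le\tau_{1,q_2,r}\to0$. For $q>q_2$, we have $v_q\lesssim t_1t_2=o(v_{q_2})$. Thus \eqref{star} holds as $\bt\to\infty$, and (b) is true.
\end{counterexample}

\section*{Appendix}

We write $\widehat g(\lambda)=\int g(x)e^{\ii\langle x,\lambda\rangle}dx$.

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Let $D=D_1\times\dots\times D_p$ and $\Lambda=[-1,1]^d$. By the change of variables $x_i\mapsto t_ix_i$, it suffices to treat $\bt=(1,\dots,1)$, with constants that do not depend on $A$ and $A'$.

(1) Let $0<a<b$ and $g(x)=\prod_{k=1}^d(1-|x^k|/a)_+$, where the $x^k$ are the coordinates of $x$. Since $\widehat g\ge0$, for every $y$ we have
\[
\int A(x)g(x-y)\,dx=\int e^{\ii\langle y,\lambda\rangle}\widehat g(\lambda)\,\mu(d\lambda)\le\int\widehat g\,d\mu=\int Ag\le\int_{a\Lambda}A .
\]
Now $g\ge2^{-d}$ on $\frac a2\Lambda$, and finitely many translates of this cube cover $b\Lambda$. So $\int_{b\Lambda}A\lesssim\int_{a\Lambda}A$, which proves the first claim. For the second one, write
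\[
\int_{D^2}A(x-y)\,dx\,dy=\int A(z)\vol(D\cap(D+z))\,dz .
\]
The function $z\mapsto\vol(D\cap(D+z))$ is continuous, compactly supported and positive at $0$, so the first claim applies.

(2) Define $S$ on $L^2(D)$ by $Sh=\int_Dh(x)u_x\,dx$, and $S'$ likewise. Then $K_A=S^*S$, and $f$ is the operator $S'S^*$. This gives the first assertion. The bound by $\int_{D-D}|A|$ is Schur's test.

Next, $\|K_A\|$ is the supremum of $\int|\widehat h|^2d\mu$ over complex unit vectors $h$ of $L^2(D)$. Put $\Gamma=\sup_\lambda\mu(\lambda+\Lambda)$, and let $\zeta$ be a Schwartz function equal to $1$ on $D$. From $h=h\zeta$ and the Cauchy--Schwarz inequality, $|\widehat h|^2\lesssim|\widehat h|^2*|\widehat\zeta|$. Tiling $\R^d$ by translates of $\Lambda$, we see that $\int|\widehat\zeta(\lambda-\xi)|\,\mu(d\lambda)\lesssim\Gamma$, uniformly in $\xi$. By Plancherel's theorem, $\|K_A\|\lesssim\Gamma$.

Conversely, choose $a>0$ such that $|\widehat{\mathbf 1_D}|\ge\vol(D)/2$ on $a\Lambda$. Testing with $e^{-\ii\langle\cdot,\lambda\rangle}\mathbf 1_D$ gives $\|K_A\|\gtrsim\mu(\lambda+a\Lambda)$ for every $\lambda$. Finitely many translates of $a\Lambda$ cover $\Lambda$, so $\|K_A\|\gtrsim\Gamma$.

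(3) The upper bound follows from (1) and (2). For the lower bound, choose $b$ with $D+\Lambda\subset b\Lambda$, and let $g=\int_{b\Lambda}u_y\,dy$ and $g'=\int_{b\Lambda}u'_y\,dy$. We have $\langle u_x,g\rangle\ge\int_\Lambda A$ for $x\in D$, and $\|g\|^2\lesssim\int_\Lambda A$ by (1). The same holds for $g'$ and $A'$. Hence
\[
\vol(D)\int_\Lambda A\int_\Lambda A'\le\langle f,g\otimes g'\rangle\lesssim\|f\|_\op\Big(\int_\Lambda A\int_\Lambda A'\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:env}]
The first assertion follows from $\ell_\gamma(z)=\gamma|z|^{-\gamma}\int_0^{|z|}\chi(u)u^{\gamma-1}du$.

Let $S_j$ be a binomial variable with parameters $(2j,\frac12)$, minus $j$. Then $\cos^{2j}u=\E[e^{2\ii uS_j}]$ and $\mathbb P(S_j=0)=L^{-2\theta_j}$. The variable $S_{j+k}$ has the law of an independent sum of $S_j$ and $S_k$. For $j,k\ge1$, this sum also vanishes when its terms are $1$ and $-1$. So $\mathbb P(S_{j+k}=0)>\mathbb P(S_j=0)\,\mathbb P(S_k=0)$, that is, $\theta_{j+k}<\theta_j+\theta_k$.

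The function $A=\rho_1^j\rho_2^k$ is the characteristic function of $Z=2\sum_{l\ge1}L^{-l}S^{(l)}$, where the $S^{(l)}$ are independent, with the law of $S_j$ for odd $l$ and of $S_k$ for even $l$. For every integer $h\geq1$,
\[
\Big|2\sum_{l>h}L^{-l}S^{(l)}\Big|\le\frac{2Q}{L-1}L^{-h}\le\frac14L^{-h}.
\]
Looking at the first non-zero term of the series, we see that $|Z|\le L^{-h}$ if and only if $S^{(1)}=\dots=S^{(h)}=0$. Hence $\mathbb P(|Z|\le1/t)\asymp t^{-\theta_j-\theta_k}$ for $t\geq1$.

Let $F(x)=(\sin(x/2)/(x/2))^2$, so that $F\ge\frac12$ on $[-1,1]$. We have
\[
\frac1t\int A(z)\Big(1-\frac{|z|}t\Big)_+dz=\E[F(tZ)],\qquad
\E[(1-t|Z|)_+]=\frac1{2\pi t}\int A(z)F(z/t)\,dz .
\]
Since $A\ge0$, these two identities give $m_t(A)\asymp\mathbb P(|Z|\le1/t)$. This proves the claim for $n=0$.

For general $n$, the lower bound follows from $\ell_\gamma\gtrsim t^{-\gamma}$ on $[-t,t]$. For the upper bound, a dyadic decomposition gives
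\[
\int_{-t}^t\ell_\gamma^nA\lesssim\sum_{h\geq 0:\ 2^h\le2t}2^{h(1-n\gamma-\theta_j-\theta_k)}\lesssim t^{1-n\gamma-\theta_j-\theta_k}.\qedhere
\]
\end{proof}

\end{document}
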